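\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[noabbrev,capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\crefname{fact}{Fact}{Facts}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Anticoncentration for systems of polynomials: Hal\'asz's inequality in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,\dots,f_s$ be polynomials of bounded degree in independent random signs. Suppose that their leading forms cut out a set of codimension at least $L$, and that this remains true after deleting fewer than $b$ variables and adding arbitrary non-multilinear terms. We prove that
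$$\P(f_1=c_1,\dots,f_s=c_s)=O(b^{-L/2+\eps})$$
for all $c_1,\dots,c_s$. This extends Hal\'asz's inequality from linear maps to every degree with the optimal exponent, and answers a question of Jin, Kwan, Sauermann and Wang. We remove the $\eps$ when the leading forms are polynomials in boundedly many linear forms. We also prove the small-ball bound $O(n^{-L/2})$ that Michelen and Vu proposed for derivatives of random polynomials with independent roots.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi=(\xi_1,\dots,\xi_n)$ be uniform on $\{-1,1\}^n$ and let $f=(f_1,\dots,f_s)$ be a tuple of multilinear polynomials with complex coefficients. Define
\begin{equation}
\rho(f):=\sup_{c\in\C^s}\P(f(\xi)=c)\,.
\end{equation}
For one linear form with $b$ nonzero coefficients, the Erd\H{o}s--Littlewood--Offord inequality \cite{Erd} gives $\rho(f)=O(b^{-1/2})$. Hal\'asz \cite{Hal} found the vector-valued version: if $f$ is linear and has rank $L$ on each of $b$ disjoint sets of variables, then $\rho(f)=O(b^{-L/2})$.

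The first of these statements is now known in every degree. Following Costello, Tao and Vu \cite{CTV} and Costello \cite{Cos}, Meka, Nguyen and Vu \cite{MNV} showed that a polynomial of degree $d$ with $b$ disjoint monomials of degree $d$ has $\rho(f)\le b^{-1/2}(\log b)^{O_d(1)}$. Kwan and Sauermann \cite{KS} removed the logarithm for $d=2$. It was recently removed for all $d$ by an argument of GPT-6 Pro, written up by Grebennikov \cite{Gre}; see \cite{OAI} for the closely related Gotsman--Linial conjecture.

Much less is known about the second statement. The proof in \cite{KS} treats one quadratic equation together with linear ones. Grebennikov and Kwan \cite{GK}, following Fox, Kwan and Spink \cite{FKS}, obtained the bound $O(b^{-L/2})$ when all the $f_j$ are polynomials in boundedly many linear forms. Jin, Kwan, Sauermann and Wang \cite[Question Q4]{JKSW} asked what can be proved for general polynomial maps, noting that almost nothing was known beyond degree one. The same problem arose in the work of Michelen and Vu \cite{MV} on zeros of derivatives of random polynomials. They needed a bound for $L$ simultaneous polynomial conditions, and suggested that the exponent should be $L/2$.

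The natural guess is that rank should be replaced by codimension, but this needs some care. The forms $f_1=\sum_i x_i$ and $f_2=\sum_{i<j}x_ix_j$ cut out a set of codimension two, yet $f_2=(f_1^2-n)/2$ on the cube, so $\rho(f)$ has order $n^{-1/2}$. The dependence becomes visible only after adding $\frac12\sum_i x_i^2$ to $f_2$. We therefore allow all changes of this kind.

Fix $d_1,\dots,d_s\in[d]$ with $\deg f_j\le d_j$. A \emph{completion} of $f$ on $I\subset[n]$ is a tuple $(P_1,\dots,P_s)$ of homogeneous polynomials in $(x_i)_{i\in I}$, with $P_j$ zero or of degree $d_j$, such that each product of $d_j$ distinct variables from $I$ has the same coefficient in $P_j$ as in $f_j$. We call $I$ \emph{$L$-nondegenerate} if the common zero set of every completion has codimension at least $L$ in $\C^I$.

\begin{theorem}\label{thm:main}
Let $L,b\ge1$ and $\eps>0$. Suppose that every set obtained from $[n]$ by deleting fewer than $b$ indices is $L$-nondegenerate. Then
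$$\rho(f)\le Cb^{-L/2+\eps}\,,$$
where $C$ depends only on $s$, $d$ and $\eps$.
\end{theorem}

Restricting a cone to a subspace cannot increase its codimension, so supersets of $L$-nondegenerate sets are $L$-nondegenerate. The hypothesis therefore holds whenever there are $b$ disjoint $L$-nondegenerate sets. For $d=1$ this is Hal\'asz's hypothesis, and for $s=L=1$ it asks for $b$ disjoint monomials of top degree. A generic system of $L$ polynomials is $L$-nondegenerate on every sufficiently large set, since forms of large collective strength are regular sequences \cite{AH}. Linear maps already show that the exponent $L/2$ cannot be increased.

We have not been able to remove the factor $b^\eps$ in general, and for $L=1$ the results quoted above are stronger. We can remove it when the leading forms are polynomials in few linear forms. In contrast with \cite{GK}, nothing is assumed about the terms of lower degree, and the constant is explicit.

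\begin{theorem}\label{thm:sharp}
Let $a_1,\dots,a_n\in\C^r$ contain $b$ disjoint bases and set $\ell(x)=\sum_i a_ix_i$. Let $F_1,\dots,F_s$ be forms on $\C^r$ with degrees in $[d]$ whose common zero set has codimension at least $L\ge1$. Then for any polynomials $h_j\in\C[x_1,\dots,x_n]$ with $\deg h_j<\deg F_j$ we have
$$\P\big(F_j(\ell(\xi))=h_j(\xi)\text{ for all }j\in[s]\big)\le\left(\frac{4d^2L^3}{b}\right)^{L/2}.$$
\end{theorem}

Finally we return to the setting of \cite{MV}. Let $Z_1,Z_2,\dots$ be i.i.d.\ with law $\mu$ on $\C$, and set $P_n(z)=\prod_{i\le n}(z-Z_i)$ and $S_n=P_n^{(k)}/(k!P_n)$. We use the convention $S_n(z)=\infty$ when $P_n(z)=0$. Michelen and Vu proved that the probability below is $O(n^{-2})$ when $L=2^{k+2}k$. It is a small-ball probability, so it is not covered by the two theorems above.

\begin{theorem}\label{thm:MV}
Suppose $\mu$ has infinite support. For all $k,L\ge1$ and all distinct $z_1,\dots,z_L\in\C$ there is a constant $C$ so that
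$$\P\big(|S_n(z_j)|\le1\text{ for all }j\in[L]\big)\le Cn^{-L/2}\,.$$
\end{theorem}

In particular three points suffice for the Borel--Cantelli argument of \cite{MV} for every $k$, as they do in the work of Angst, Malicet and Poly \cite{AMP} for $k=1$. The convergence of zeros proved in those papers has since been extended to $k=o(n)$ by Zhu \cite{Zhu}.

We outline the method in \cref{ss:outline}. \cref{sec:exterior} proves \cref{thm:sharp}, and \cref{sec:free} proves our main anticoncentration estimate. \cref{thm:main} is deduced in \cref{sec:proof} and \cref{thm:MV} is proved in \cref{sec:MV}.

\subsection{Outline of the decoupling strategy and our contribution}\label{ss:outline}

The decoupling of Costello, Tao and Vu \cite{CTV} lowers the degree by resampling a block of variables and subtracting, at the price of halving the exponent. Jin, Kwan, Sauermann and Wang \cite{JKSW} saw that for a quadratic of high rank this price almost disappears if the block is resampled many times. The difficulty for a general system is that the resulting differences may be far from independent. We therefore first write $f$ in terms of polynomials whose differences do stay independent.

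A \emph{graded system} is a family $g=(g_{e,\alpha})$, with $e\in[d]$ and $\alpha\in[r_e]$, of multilinear polynomials with $\deg g_{e,\alpha}\le e$. We call $e$ the \emph{level}, $(r_1,\dots,r_d)$ the \emph{type} and $\sum_e r_e$ the \emph{size}. Let $T_{e,\alpha}$ be the symmetric $e$-linear form on $\C^n$ whose value at $(\be_{i_1},\dots,\be_{i_e})$ is the coefficient of $x_{i_1}\cdots x_{i_e}$ in $g_{e,\alpha}$.

Disjoint sets $I_1,\dots,I_e\subset[n]$ form a \emph{$K$-witness} at level $e$ if there are vectors $v_{t,1},\dots,v_{t,K}\in\C^{I_t}$, for $2\le t\le e$, such that the $r_eK^{e-1}$ linear forms
\begin{equation}\label{eq:witness}
T_{e,\alpha}(\,\cdot\,,v_{2,j_2},\dots,v_{e,j_e})\,,\qquad \alpha\in[r_e],\quad j_2,\dots,j_e\in[K]\,,
\end{equation}
are linearly independent on $\C^{I_1}$. The system is \emph{$(K,b)$-free} if there is a partition $[n]=B_1\cup\dots\cup B_d$ such that each level with $r_e>0$ has $b$ disjoint $K$-witnesses with $I_t\subset B_t$ for all $t$. Our main estimate says that a free system avoids every variety almost as well as a linear map does.

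\begin{lemma}\label{lem:free}
For all $d,r$ and $\eps>0$ there is $K=K(d,r,\eps)$ with the following property. If $g$ is a $(K,b)$-free system of size at most $r$, and $V$ is a constructible set of complexity at most $M$ and codimension at least $L$, then
$$\P(g(\xi)\in V)\le Cb^{-L/2+\eps}\,,$$
where $C$ depends only on $d,r,\eps$ and $M$.
\end{lemma}

To prove it we resample $B_1$ a large number of times. The conditions on level one become conditions on the resampled variables alone. The other conditions become conditions of lower degree on the remaining variables. Codimension is additive across this split up to an error that does not grow with the number of samples. Separating the linear conditions in this way also plays a role in \cite{KS}.

If a system has few witnesses, we show that one of its members can be traded for polynomials of lower degree. This is the usual regularization procedure \cite{GT,AH}, carried out modulo the squares $x_i^2$. The decomposition comes from a shortest polynomial identity, an idea used for tensors by Draisma and Karam \cite{DK}.

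The linear case of \cref{lem:free} is a theorem of Grebennikov and Kwan \cite{GK}, for which \cref{thm:sharp} gives a new proof. Lefschetz theorems have been used in Littlewood--Offord theory since Stanley \cite{Sta}. Our observation is that after passing to an exterior algebra, a whole basis can be replaced by a single vector of our choice.

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$ and $\be_i$ for the coordinate vectors, and regard $\C^I$ as a subspace of $\C^n$. The \emph{multilinear part} of a polynomial is the sum of its squarefree terms. The constants $C,c>0$ may change from line to line.

A constructible set has \emph{complexity} at most $M$ if it is a Boolean combination of at most $M$ zero sets of polynomials of degree at most $M$. We use the following standard facts in bounded ambient dimension (see \cite{Hei}). Products and affine images or preimages of sets of bounded complexity have bounded complexity. So does the set of points over which a projection has fibers of a given dimension. The Zariski closure of a set of bounded complexity has the same dimension and is cut out by polynomials of bounded degree.

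\section{Anticoncentration via the exterior algebra}\label{sec:exterior}

Let $\theta_1,\theta_1',\dots,\theta_n,\theta_n'$ be the coordinate functions on $E=\C^{2n}$. The two-forms $\theta_i\wedge\theta_i'$ are central in the exterior algebra $\Lambda(E^*)$ and square to zero.

\begin{lemma}\label{lem:exterior}
Let $\bar f_1,\dots,\bar f_s\in\C[x_1,\dots,x_n]$ be homogeneous and let $\deg h_j<\deg\bar f_j$. Let $\phi_j\in\Lambda(E^*)$ be obtained from $\bar f_j$ by substituting $x_i=\theta_i\wedge\theta_i'$. Then for every subspace $W\subset E$,
$$\P\big(\bar f_j(\xi)=h_j(\xi)\text{ for all }j\big)\le 2^{-\dim W}\dim\big(\Lambda(W^*)/(\phi_1|_W,\dots,\phi_s|_W)\big)\,.$$
\end{lemma}

\begin{proof}
Let $R=\C[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$ and let $\mathfrak a\subset R$ be generated by the $\bar f_j$. On the set of solutions, each $x_i^2$ and each $\bar f_j$ agrees with a polynomial of lower degree. By induction on the degree, monomials forming a basis of $R/\mathfrak a$ span all functions on this set. So there are at most $\dim R/\mathfrak a$ solutions.

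If a linear operator $u$ on a finite-dimensional space $N$ satisfies $u^2=0$, then
\begin{equation}\label{eq:half}
\dim N\le2\dim(N/uN)\,.
\end{equation}
For $S\subset[n]$ set $R_S=R/(x_i:i\notin S)$. Repeated use of \eqref{eq:half} gives $\dim R_S/\mathfrak aR_S\ge2^{|S|-n}\dim R/\mathfrak a$.

As a module over $\C[x_i]/(x_i^2)$, the algebra $\Lambda(\theta_i,\theta_i')$ is the sum of a free module of rank one and two one-dimensional modules. Hence the $R$-module $\Lambda(E^*)$ is the direct sum over $S$ of $2^{n-|S|}$ copies of $R_S$. Therefore
$$\dim\Lambda(E^*)/(\phi_1,\dots,\phi_s)=\sum_{S\subset[n]}2^{n-|S|}\dim R_S/\mathfrak aR_S\ge2^n\dim R/\mathfrak a\,.$$
This proves the lemma for $W=E$. Restricting to $W$ amounts to taking the quotient by $2n-\dim W$ one-forms, each of square zero, so the general case follows from \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of \cref{thm:sharp}]
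We may assume $b\ge L$, and we set $m=\lfloor b/L\rfloor\ge b/(2L)$. Choose independent vectors $c_1,\dots,c_L\in\C^r$ whose span meets the zero set of the $F_j$ only at the origin. The forms $G_j(u)=F_j(\sum_t u_tc_t)$ on $\C^L$ have no common nontrivial zero. By Macaulay's bound, the ideal they generate contains $u_1^{Ld},\dots,u_L^{Ld}$.

Assign $m$ of the disjoint bases to each $t\in[L]$. If the basis $(a_i)_{i\in I}$ is assigned to $t$, write $c_t=\sum_{i\in I}\gamma_ia_i$. Define $v_I,w_I\in E$ by $\theta_i(v_I)=\gamma_i$ and $\theta_i'(w_I)=1$ for $i\in I$, with all other coordinates zero. Let $W$ be the span of these $2mL$ independent vectors.

The $\C^r$-valued two-form $\omega=\sum_i a_i\,\theta_i\wedge\theta_i'$ satisfies $\omega(v_I,w_I)=c_t$, and vectors belonging to different bases are $\omega$-orthogonal. Thus $W=W_1\oplus\dots\oplus W_L$ and $\omega|_W=\sum_t c_t\sigma_t$, where $\sigma_t$ is a symplectic form on the $2m$-dimensional space $W_t$.

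Apply \cref{lem:exterior} with $\bar f_j=F_j(\ell)$. Then $\phi_j|_W=G_j(\sigma_1,\dots,\sigma_L)$, so the ideal there contains each $\sigma_t^{Ld}$. The probability is therefore at most
$$\prod_{t=1}^L4^{-m}\dim\Lambda(W_t^*)/(\sigma_t^{Ld})\le\prod_{t=1}^L Ld\,4^{-m}\dim\Lambda(W_t^*)/(\sigma_t)\,.$$
By the Lefschetz property of a symplectic form, multiplication by $\sigma_t$ from degree $j-2$ to degree $j$ is injective for $j\le m$ and surjective for $j>m$. Hence
$$\dim\Lambda(W_t^*)/(\sigma_t)=\binom{2m}{m}+\binom{2m}{m-1}\le\frac{2\cdot4^m}{\sqrt{\pi m}}\,.$$
Each factor is at most $2Ld/\sqrt{\pi m}\le2dL^{3/2}b^{-1/2}$, as required.
\end{proof}

We will use the following consequence, first proved in \cite[Theorem 1.3]{GK}.

\begin{corollary}\label{cor:linear}
Let $a_1,\dots,a_n\in\C^r$ contain $b$ disjoint bases, and let $V\subset\C^r$ be constructible of complexity at most $M$ and codimension at least $L$. Then $\P(\sum_i\xi_ia_i\in V)\le C(r,M)\,b^{-L/2}$.
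\end{corollary}

\begin{proof}
We may assume that $L\ge1$ and that $V$ is a nonempty variety cut out by polynomials of bounded degree. The ideal they generate has a Gr\"obner basis of bounded degree for a degree-compatible order \cite{Dub}. The leading forms of this basis cut out a cone of the same dimension as $V$. Apply \cref{thm:sharp} to these forms, moving the terms of lower degree to the right-hand side.
\end{proof}

\section{Free systems via repeated sampling}\label{sec:free}

In this section we prove \cref{lem:free}. Let $d\ge2$ and let $g$ be a $(K,b)$-free system of size at most $r$, with partition $B_1,\dots,B_d$. Write $\xi=(Y,X)$, where $Y$ consists of the coordinates in $B_1$, and let $Y_0,\dots,Y_k$ be independent copies of $Y$.

Given these copies, the \emph{derived system} $\tilde g$ consists of the polynomials
\begin{equation}\label{eq:derived}
x\mapsto g_{e,\alpha}(Y_j,x)-g_{e,\alpha}(Y_0,x)\,,\qquad 2\le e\le d,\quad\alpha\in[r_e],\quad j\in[k]\,,
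\end{equation}
in the variables outside $B_1$. The terms of degree $e$ in $x$ cancel, and we place \eqref{eq:derived} at level $e-1$. Its associated $(e-1)$-linear form is $T_{e,\alpha}(Y_j-Y_0,\cdot,\dots,\cdot)$. We first check that freeness is inherited with very high probability.

\begin{lemma}\label{lem:inherit}
Given $d,r,k,K',A$ and $\delta\in(0,1]$, there are $K$ and $C$ so that if $g$ is $(K,b)$-free, then $\tilde g$ is $(K',\lceil b^{1-\delta}\rceil)$-free with probability at least $1-Cb^{-A}$.
\end{lemma}

\begin{proof}
We take $K\ge K'$ and use the partition $B_2,\dots,B_d$ for $\tilde g$. Fix a level $e\ge2$ with $r_e>0$. From its $b$ witnesses form $\lceil b^{1-\delta}\rceil$ disjoint groups, each with $m\ge b^\delta/4$ members.

Fix one group, and let $J_t\subset B_t$ be the union of the sets $I_t$ over its members. For each member, independence of the forms \eqref{eq:witness} on $\C^{I_1}$ is a nonempty Zariski-open condition on vectors $v_{t,j}\in\C^{J_t}$. So we may fix one choice of these vectors that works for all $m$ members.

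Consider the random matrix $\Gamma$ with entries
$$T_{e,\alpha}(Y_j-Y_0,v_{2,j_2},v_{3,j_3},\dots,v_{e,j_e})\,.$$
Its columns are indexed by $j_2\in[K]$, and its rows by $(j,\alpha,j_3,\dots,j_e)\in[k]\times[r_e]\times[K']^{e-2}$. The number of rows is at most $R_0:=kr(K')^d$. If the rows are independent, then $(J_2,\dots,J_e)$ is a $K'$-witness for $\tilde g$ at level $e-1$.

Given $Y_0$, the matrix $\Gamma$ is an affine function of the signs $(Y_1,\dots,Y_k)$. For each member of the group, the coefficients of the signs in the $k$ copies of $I_1$ span the whole space of matrices. This gives $m$ disjoint bases. The matrices with dependent rows form a variety of codimension at least $K-R_0$. By \cref{cor:linear}, the rows of $\Gamma$ are dependent with probability at most $Cm^{-(K-R_0)/2}$.

There are at most $db$ groups over all levels. A union bound completes the proof once $\delta(K-R_0)/2\ge A+1$.
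\end{proof}

\begin{proof}[Proof of \cref{lem:free}]
We use induction on $d$. A witness at level one contains a basis, so the case $d=1$ is \cref{cor:linear}. Let $d\ge2$. We may assume that $r\ge1$ and that $V$ is nonempty, so that $L\le r$. Set
$$k=\left\lceil\frac{r+2}{\eps}\right\rceil,\qquad\delta=\frac1{(k+1)r}\,,\qquad A=(k+1)r\,,\qquad K'=K(d-1,kr,1)\,,$$
and take $K$ from \cref{lem:inherit}.

Write $g=(g',g'')$ with values in $\C^{r'}\times\C^{r''}$, where $g'$ is the part at level one. Then $g'(Y,X)=\lambda(Y)+w(X)$ with $\lambda$ linear. Split $V$ into at most $r+1$ pieces according to the dimension of its fibers over $\C^{r'}$, and treat each piece separately. We may thus assume that every nonempty fiber has codimension $L''$ in $\C^{r''}$. The projection $V'$ of $V$ to $\C^{r'}$ then has codimension $L'\ge L-L''$.

Let $p=\P(g(\xi)\in V)$. Jensen's inequality in $X$ gives
\begin{equation}\label{eq:jensen}
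p^{k+1}\le\P\big(g(Y_j,X)\in V\text{ for all }0\le j\le k\big)\,.
\end{equation}
The event on the right has two consequences.

First, $(\lambda(Y_0),\dots,\lambda(Y_k))$ lies in the set
$$V^*=\{(y_0-w,\dots,y_k-w):y_0,\dots,y_k\in V',\ w\in\C^{r'}\}\,,$$
which has bounded complexity and codimension at least $(k+1)L'-r$. The linear map $(Y_0,\dots,Y_k)\mapsto(\lambda(Y_j))_j$ has $b$ disjoint bases among its coefficients. By \cref{cor:linear},
\begin{equation}\label{eq:first}
\P\big((\lambda(Y_j))_j\in V^*\big)\le Cb^{-((k+1)L'-r)/2}\,.
\end{equation}

Second, for fixed $Y_0,\dots,Y_k$, the vector $\tilde g(X)\in\C^{kr''}$ lies in the set
$$\widetilde V=\big\{(z_1-z_0,\dots,z_k-z_0):\text{for some }w\in\C^{r'},\ (\lambda(Y_j)+w,z_j)\in V\text{ for all }j\big\}\,.$$
Its complexity is bounded independently of the $Y_j$. Its dimension is at most $r'+(k+1)(r''-L'')$, so its codimension is at least $(k+1)L''-r$. If $\tilde g$ is $(K',\lceil b^{1-\delta}\rceil)$-free, then the induction hypothesis bounds $\P_X(\tilde g(X)\in\widetilde V)$ by $C\lceil b^{1-\delta}\rceil^{-a}$, where $a=((k+1)L''-r)/2-1$. Since $\delta a\le1$, we obtain
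\begin{equation}\label{eq:second}
\P_X\big(\tilde g(X)\in\widetilde V\big)\le Cb^{-((k+1)L''-r)/2+2}\,.
\end{equation}
If $a\le0$, then \eqref{eq:second} holds trivially.

The event in \eqref{eq:first} depends only on the $Y_j$, so the two bounds multiply. Adding the failure probability from \cref{lem:inherit}, we deduce from \eqref{eq:jensen} that
$$p^{k+1}\le Cb^{-(k+1)L/2+r+2}+Cb^{-(k+1)r}\,.$$
Taking the $(k+1)$th root completes the proof.
\end{proof}

\section{Main Lemmas and Proof of \cref{thm:main}}\label{sec:proof}

For a graded system $g$, let $\bar g_{e,\alpha}$ be the part of $g_{e,\alpha}$ of degree exactly $e$. The \emph{size} of a witness is $|I_1|+\dots+|I_e|$. We begin by showing that a level without small witnesses has a decomposable member.

\begin{lemma}\label{lem:decompose}
Let $r_e\ge1$ and set $R=r_eK^{e-1}$. Suppose that $U_0\subset[n]$ contains no $K$-witness at level $e$ of size $eR$. Then there are a set $U\subset U_0$ with $|U_0\setminus U|\le eR$ and a nonzero vector $(c_\alpha)$ such that the restriction of $\sum_\alpha c_\alpha\bar g_{e,\alpha}$ to $\C^U$ is the multilinear part of
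$$p_1q_1+\dots+p_Nq_N\,.$$
Here $p_t,q_t$ are multilinear forms of positive degrees adding up to $e$, and $N$ is bounded in terms of $e,r_e,K$. For $e=1$ the sum is empty.
\end{lemma}

\begin{proof}
For an $e$-element set $S\subset U_0$, let $T_\alpha(S)$ be the coefficient of $\prod_{i\in S}x_i$ in $g_{e,\alpha}$. A \emph{pattern of length $m$} is a partition $\pi$ of a set of $em$ slots into $m$ blocks of size $e$, with each block $B$ given a label $\alpha(B)\in[r_e]$. For an injection $i$ from the slots to $U_0$, set
$$T_\pi(i)=\prod_{B\in\pi}T_{\alpha(B)}(i(B))\,.$$
An \emph{identity of length $m$} is a nonzero vector $(\gamma_\pi)$, indexed by the patterns of length $m$, such that $\sum_\pi\gamma_\pi T_\pi(i)=0$ for every injection $i$. There is no identity of length zero.

We claim that there is an identity of length $R$. Take as slots the elements $u\in[R]$ together with the triples $(t,j,l)$, where $2\le t\le e$, $j\in[K]$ and $l\in[R/K]$. Given an injection $i$ and scalars $z_{t,j,l}$, put $v_{t,j}=\sum_l z_{t,j,l}\be_{i(t,j,l)}$. Form the $R\times R$ matrix with rows indexed by $(\alpha,j_2,\dots,j_e)$, columns indexed by $u$, and entries
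$$T_{e,\alpha}(\be_{i(u)},v_{2,j_2},\dots,v_{e,j_e})\,.$$
Since $U_0$ contains no witness of size $eR$, the determinant vanishes for all $z$.

Consider the coefficient of $\prod z_{t,j,l}$ in this determinant. Each contribution gives the row $(\alpha,j_2,\dots,j_e)$ a block of slots $\{u,(2,j_2,l_2),\dots,(e,j_e,l_e)\}$, with every slot used once. Labeling this block by $\alpha$ gives a pattern $\pi$, and the contribution is $\pm T_\pi(i)$. The row can be read off from its labeled block, so different contributions give different patterns. At least one pattern occurs, and the patterns and signs do not depend on $i$. This proves the claim.

Now take an identity of the least possible length $m$, so that $1\le m\le R$. Choose a block $B_0$ of some pattern with $\gamma_\pi\ne0$, and write $i'$ for the restriction of $i$ to the other slots. The identity reads
\begin{equation}\label{eq:identity}
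\sum_\alpha T_\alpha(i(B_0))\,\Phi_\alpha(i')=-\sum_{\pi:\,B_0\text{ is not a block of }\pi}\gamma_\pi T_\pi(i)\,,
\end{equation}
where each $\Phi_\alpha$ is a linear combination of patterns of length $m-1$. At least one $\Phi_\alpha$ has a nonzero coefficient vector. By minimality we can fix an injection $i'$ for which the numbers $c_\alpha:=\Phi_\alpha(i')$ are not all zero. Let $U$ be $U_0$ with the image of $i'$ removed.

Every pattern on the right of \eqref{eq:identity} divides $B_0$ among at least two blocks. With $i'$ fixed, its term is a function of $i|_D$ times a function of $i|_{B_0\setminus D}$, for some nonempty proper subset $D\subset B_0$. Multiply \eqref{eq:identity} by $\prod_{u\in B_0}x_{i(u)}$ and sum over all injections $B_0\to U$. The left side becomes $e!\sum_\alpha c_\alpha\bar g_{e,\alpha}$ restricted to $\C^U$. Each term on the right becomes the multilinear part of a product of multilinear forms of degrees $|D|$ and $e-|D|$.
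\end{proof}

We say that a graded system $g$ \emph{represents} $f$ if $f_j=F_j(g)$ on $\{-1,1\}^n$ for polynomials $F_j$ of weighted degree at most $d_j$, where a variable at level $e$ has weight $e$. The next fact is where completions enter.

\begin{fact}\label{fact:codim}
If $g$ represents $f$ and $[n]$ is $L$-nondegenerate, then $V=\{F_1=\dots=F_s=0\}$ is empty or has codimension at least $L$.
\end{fact}

\begin{proof}
Let $\bar F_j$ be the part of $F_j$ of weight $d_j$, and let $\bar V$ be the common zero set of the $\bar F_j$. The part of $F_j(g)$ of degree $d_j$ is $P_j=\bar F_j(\bar g)$. Replacing $x_i^2$ by $1$ turns $F_j(g)$ into $f_j$ and lowers the degree of every monomial that is not squarefree. Hence $(P_1,\dots,P_s)$ is a completion of $f$ on $[n]$, and its zero set $\bar g^{-1}(\bar V)$ has codimension at least $L$.

Each irreducible component $Z$ of $\bar V$ is invariant under weighted scaling, so it contains the origin. Thus $\bar g^{-1}(Z)$ is nonempty, and by the affine dimension theorem its codimension is at most that of $Z$. It follows that $\bar V$ has codimension at least $L$. Finally, passing to a weighted initial ideal preserves dimension, and the initial ideal of $(F_1,\dots,F_s)$ contains every $\bar F_j$. So $\dim V\le\dim\bar V$.
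\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Fix $s,d,\eps$, and note that the hypothesis forces $L\le s$. We prove the following statement for each type $\br=(r_1,\dots,r_d)$:
\begin{quote}
There is $C_\br$ such that $\P(f(\xi)=0)\le C_\br b^{-L/2+\eps}$ whenever $f$ satisfies the hypothesis of the theorem and is represented by a system of type $\br$.
\end{quote}
This suffices, because $f-c$ represents itself with $f_j-c_j$ placed at level $d_j$.

Order the types lexicographically, with $r_d$ the most significant entry. This is a well-ordering, and we use induction on it. Let $g$ have type $\br$ and size $r$, and set $K=K(d,r,\eps)$ and $Q=drK^{d-1}$. By \cref{fact:codim} we may assume $r\ge1$. We may also assume that $b$ is large in terms of $\br,s,d,\eps$. At each level with $r_e>0$, choose a maximal family of disjoint $K$-witnesses of size at most $Q$.

Suppose first that each of these families has at least $b/(4Q)$ members. Assign the indices independently and uniformly to sets $B_1,\dots,B_d$. A given witness satisfies $I_t\subset B_t$ for all $t$ with probability at least $d^{-Q}$, independently within each family. By Chebyshev's inequality, some assignment keeps at least $d^{-Q}b/(8Q)$ witnesses from every family. The bound now follows from \cref{lem:free} and \cref{fact:codim}.

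Suppose instead that the family at some level $e$ has fewer than $b/(4Q)$ members. The set $U_0$ of indices that it does not use contains no witness of size at most $Q$ at this level. Apply \cref{lem:decompose} to obtain $U$, $(c_\alpha)$ and $(p_t,q_t)$. Since $b$ is large, $U$ omits fewer than $b/2$ indices.

Condition on the signs outside $U$. This does not change the coefficients of top degree inside $U$, so the restriction of $f$ satisfies the hypothesis of the theorem with $b/2$ in place of $b$. On $\{-1,1\}^U$ we have
$$\sum_\alpha c_\alpha g_{e,\alpha}=p_1q_1+\dots+p_Nq_N+h$$
for a multilinear polynomial $h$ of degree at most $e-1$. Remove from $g$ one member $g_{e,\alpha}$ with $c_\alpha\ne0$. If $e\ge2$, add the $p_t$ and $q_t$ at the levels given by their degrees, and add $h$ at level $e-1$. If $e=1$, then $h$ is constant and nothing is added.

The new system represents the restriction of $f$. Its type is smaller than $\br$ and belongs to a finite list depending only on $\br,d,\eps$. We apply the induction hypothesis and average over the signs outside $U$.
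\end{proof}

\begin{remark*}
The signs may be replaced by independent complex random variables whose atoms have mass at most $1-\eta$, provided there are $b$ disjoint $L$-nondegenerate sets of size at most $m$. The constant then also depends on $\eta$ and $m$. To see this, sample each variable twice and choose between the two values by a random sign. Given the samples, $f$ is a polynomial in the signs whose leading forms are obtained by rescaling the variables. A set stays $L$-nondegenerate if the two samples differ at each of its indices. At least $\eta^mb/2$ of the sets have this property, except with probability exponentially small in $b$.
\end{remark*}

\section{Proof of \cref{thm:MV}}\label{sec:MV}

Here the event of interest is a neighborhood of a variety, so we need a covering estimate. We use two classical facts about a variety $V\subset\C^m$ of pure dimension $m-L$; see \cite{Chi}. By Lelong's inequality, $V$ has $2(m-L)$-dimensional volume at least $c(m)$ in every unit ball centered on $V$. By Wirtinger's formula, the volume of a piece of $V$ is the sum of the volumes of its coordinate projections to $\C^{m-L}$, counted with multiplicity.

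\begin{lemma}\label{lem:cover}
Let $V\subset\C^m$ have pure codimension $L$ and degree at most $D$, and let $H$ be a real subspace of dimension $q$ with $\R^m\subset H\subset\C^m$. For $A,\tau\ge1$, the set
$$\{y\in H:|y|\le\tau,\ \operatorname{dist}(y,V)\le A\}$$
can be covered by $C(m,D,A)\,\tau^{q-L}$ unit balls centered in $H$.
\end{lemma}

\begin{proof}
The ball of radius $\tau$ in $H$ lies in the union of the unit neighborhoods of $O(\tau^{q-m})$ translates of the real cube $[-\tau,\tau]^m$. Fix one of these cubes and translate it to the origin. Choose a maximal $2$-separated set among the points of $V$ within distance $A+1$ of the cube. It suffices to show that this set has $O(\tau^{m-L})$ elements.

The open unit balls around its elements are disjoint and lie in the box
$$\mathcal B=\{y:|\operatorname{Re}y_i|\le\tau+A+2,\ |\operatorname{Im}y_i|\le A+2\text{ for all }i\}\,.$$
Each coordinate projection of $\mathcal B$ to $\C^{m-L}$ has volume $O(\tau^{m-L})$, and $V$ covers almost every point of it at most $D$ times. So $V\cap\mathcal B$ has volume $O(\tau^{m-L})$, and Lelong's inequality gives the claim.
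\end{proof}

\begin{proof}[Proof of \cref{thm:MV}]
Set $m=kL$. Choose $m+1$ points of the support of $\mu$ other than the $z_j$, and a compact neighborhood $\Omega$ of them that avoids the $z_j$. For $\zeta\in\Omega$ define
$$\Psi(\zeta)=\big((z_j-\zeta)^{-t}\big)_{j\in[L],\,t\in[k]}\in\C^m\,.$$
A nontrivial linear combination of these coordinates is a nonconstant rational function of degree at most $m$. So the law of $\Psi(Z_1)$ given $Z_1\in\Omega$ is not supported on a complex affine hyperplane. Let $H$ be the real span of the differences of points in its support, and set $q=\dim_\R H$. Then $H$ contains a complex basis of $\C^m$.

Condition on $J=\{i\le n:Z_i\in\Omega\}$ and on $(Z_i)_{i\notin J}$. We may assume that no $Z_i$ equals any $z_j$. We may also assume that $N:=|J|\ge cn$, since this fails with exponentially small probability. The vector $\Sigma=\sum_{i\in J}\Psi(Z_i)$ is now a sum of $N$ bounded i.i.d.\ vectors, and $\Sigma-\E\Sigma\in H$.

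The number $S_n(z_j)$ is the $k$th elementary symmetric polynomial of the numbers $(z_j-Z_i)^{-1}$. By Newton's identities,
$$S_n(z_j)=Q_j(\Sigma_{j,1},\dots,\Sigma_{j,k})\,,$$
where $Q_j$ has degree $k$ and equals $\Sigma_{j,1}^k/k!$ plus terms of lower degree in $\Sigma_{j,1}$. Factor $Q_j$ as a polynomial in $\Sigma_{j,1}$. If $|Q_j|\le1$, then $\Sigma_{j,1}$ is within $(k!)^{1/k}$ of one of the roots. So on the event of the theorem, $\Sigma$ is within a bounded distance of
$$V=\{Q_1=\dots=Q_L=0\}\,.$$
This is a product of $L$ hypersurfaces, so it has pure codimension $L$ and degree at most $k^L$. After a fixed complex linear change of coordinates we have $\R^m\subset H$, and \cref{lem:cover} applies to $V-\E\Sigma$.

Esseen's inequality \cite{Ess} states that a sum of $N$ i.i.d.\ vectors in $\R^q$, whose law is not supported on an affine hyperplane, lies in any given unit ball with probability $O(N^{-q/2})$. Split $\Sigma-\E\Sigma$ into two independent centered halves. If their sum is within distance one of $y\in H$, then one half has norm at least $(|y|-1)/2$. Applying Hoeffding's inequality to that half and Esseen's inequality to the other gives
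$$\P(|\Sigma-\E\Sigma-y|\le1)\le CN^{-q/2}e^{-c|y|^2/N}\,.$$
Sum this over the balls from \cref{lem:cover}, first in the ball of radius $\sqrt N$ and then in the dyadic shells around it. The probability in the theorem is at most
$$C\sum_{t\ge0}\big(2^t\sqrt N\big)^{q-L}N^{-q/2}e^{-c4^t}+Ce^{-cn}\le Cn^{-L/2}\,.\qedhere$$
\end{proof}

\end{document}
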